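\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\Gg}{G_{\rm gap}}
\newcommand{\Vg}{V_{\rm gap}}
\newcommand{\Eg}{E_{\rm gap}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Opt}{{\sf Opt}}
\newcommand{\Val}{{\sf Val}}
\newcommand{\Vol}{{\sf Vol}}
\newcommand{\LP}{{\sf LP}}
\newcommand{\Ind}{{\sf Ind}}
\newcommand{\NP}{{\sf NP}}

\title{An Elementary Lifting of Integrality Gaps to SSEH Hardness \\
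for Globally Constrained CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\mu$-constrained {\sc Max-CSP}$(\psi)$, one must satisfy as many copies of a
predicate $\psi:\{0,1\}^r\to\{0,1\}$ as possible while setting exactly a $\mu$
fraction of the variables to $1$. Ghoshal and Lee [FOCS 2023] showed that, under
the Small-Set Expansion Hypothesis, a Lasserre integrality gap for this problem
yields hardness of approximation, with a loss of $O_r(\log(1/\mu)^2)$.

We give a short, self-contained proof of their theorem. It reduces the loss to
$O(r^3\log(r/\mu))$ and needs only a gap for the basic linear program.

The proof uses no SDP rounding, Gaussian analysis, invariance principle or
influence decoding. These are replaced by one moment inequality for symmetric
functions on powers of a small-set expander, which we prove by an entropy bound
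and induction on the coordinates.
\end{abstract}

\tableofcontents

\section{Introduction}

A Boolean {\sc Max-CSP} asks for a $0/1$ labeling of the vertices of a hypergraph
that satisfies the largest weight of local constraints. The approximability of
these problems is governed by convex relaxations: Raghavendra~\cite{Rag08} showed
that an integrality gap for a canonical SDP gives a matching Unique Games hardness
result.

That theorem does not cover problems such as {\sc Max-Bisection} and
{\sc Densest-$k$-Subgraph}, which also prescribe the fraction $\mu$ of vertices
labeled $1$. A labeling of a composed instance can meet this global constraint
while violating it inside every gadget. Ghoshal and Lee~\cite{GL23} overcame the
difficulty by reducing from Small-Set Expansion, and obtained a lifting theorem
for every Boolean predicate. Their proof is long. It conditions a Lasserre
solution, passes to Gaussian space and back, decodes influential coordinates, and
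refines the rounding analysis of Raghavendra and Tan~\cite{RT12}. This suggests
the following question.

{\bf Question}: {\em How much of this machinery does the lifting theorem require?}

We show that none of these steps is needed. The theorem follows from a direct
reduction whose analysis uses the inequalities of Jensen, H\"older and Markov.

\subsection{Our Results}

Fix $\psi:\{0,1\}^r\to\{0,1\}$. An instance $\Gg=(\Vg,\Eg,\tilde w,w)$ of
{\sc Max-CSP}$(\psi)$ is a hypergraph whose edges are ordered $r$-tuples of
distinct vertices. The weights $\tilde w$ and $w$ are probability distributions
on vertices and edges, and we write $i\sim\Gg$ and $e\sim\Eg$ for draws from them.
A labeling $\sigma:\Vg\to\{0,1\}$ has {\em relative weight}
$\Ex_{i\sim\Gg}\sigma(i)$ and {\em value}
$\Val(\sigma)=\Ex_{e\sim\Eg}\psi(\sigma|_e)$. The best value at relative weight
exactly $\mu$ is denoted by $\Opt_\mu(\Gg)$. All weights, and $\mu$, are rational.

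An $\ell$-round Lasserre solution is a family $\theta=\{\theta_A\}_{|A|\le\ell}$
of distributions on $\{0,1\}^A$, $A\subseteq\Vg$, that agree on intersections and
have a positive semidefinite moment matrix. We follow \cite[Section 1.2]{GL23} in
requiring gap instances to have {\em bounded weights}, meaning
$\tilde w(i)\le|\Vg|^{-1/100}$ for all $i$. The hard instances we construct have
bounded weights too.

\begin{definition}[Gap instance \cite{GL23}]\label{defn:gap}
An instance $\Gg$ with bounded weights and an $\ell$-round Lasserre solution
$\theta$ form an {\em $(\ell,\mu,c,s,\gamma)$-gap instance} if the following hold.
\begin{itemize}
\item {\bf Bias.} $\Ex_{i\sim\Gg}\Pr_\theta[X_i=1]=\mu$.
\item {\bf Completeness.} $\Ex_{e\sim\Eg}\Pr_{X_e\sim\theta_e}[\psi(X_e)=1]=c$.
\item {\bf Robust soundness.} Every labeling with relative weight in
$\mu(1\pm\sqrt\gamma)$ has value at most $s$.
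\end{itemize}
\end{definition}

Here is the main theorem of \cite{GL23}, with improved bounds. SSEH stands for the
Small-Set Expansion Hypothesis (Conjecture~\ref{conj:sseh}).

\begin{theorem}\label{thm:main}
Assume the SSEH. Let $\psi:\{0,1\}^r\to\{0,1\}$ and $\mu\in(0,1/2)$. Suppose
{\sc Max-CSP}$(\psi)$ has an $(\ell,\mu,c,s,\gamma)$-gap instance with $\ell\ge r$
and $\mu^{10r}\ge\gamma\ge|\Vg|^{-1/C}$, where $C\ge200$. Then the following two
cases are \NP-hard to tell apart for instances $\cH$ of {\sc Max-CSP}$(\psi)$:
\[
{\bf YES~Case}:~\Opt_\mu(\cH)\ge\frac{c}{224\,r^3\ln(2r/\mu)},
\qquad\qquad
{\bf NO~Case}:~\Opt_\mu(\cH)\le12\,s.
\]
\end{theorem}

The original statement assumes $\ell\ge1/\gamma^8+r$ and gives
$\Omega_r(c/\log(1/\mu)^2)$ against $O_r(s)$. It follows from
Theorem~\ref{thm:main}, since $\ln(2r/\mu)=O_r(\log(1/\mu)^2)$ for $\mu<1/2$.

We derive Theorem~\ref{thm:main} from a statement about linear programs. A
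solution of the {\em basic LP} consists of numbers $\mu_i\in[0,1]$ with
$\Ex_{i\sim\Gg}\mu_i=\mu$ and, for each edge $e$, a distribution $\theta_e$ on
$\{0,1\}^e$ in which bit $i$ has mean $\mu_i$. Let $\LP_\mu(\Gg)$ be the maximum
of $\Ex_e\Pr_{X\sim\theta_e}[\psi(X)=1]$ over such solutions. For
$q\in[0,1]^{\Vg}$, let $\Val(q)$ be the expected value of the labeling that sets
each $i$ to $1$ independently with probability $q_i$. Define
\[
\Ind_\mu(\Gg):=\max\Big\{\Val(q)~:~\Ex_{i\sim\Gg}q_i=\mu\Big\}.
\]

\begin{theorem}\label{thm:lp}
Assume the SSEH. Fix $\mu\in(0,1/2)$ and an instance $\Gg$ of
{\sc Max-CSP}$(\psi)$, with arbitrary weights. Then the following two cases are
\NP-hard to tell apart for instances $\cH$ of {\sc Max-CSP}$(\psi)$:
\[
{\bf YES~Case}:~\Opt_\mu(\cH)\ge\frac{\LP_\mu(\Gg)}{224\,r^3\ln(2r/\mu)},
\qquad\qquad
{\bf NO~Case}:~\Opt_\mu(\cH)\le6\,\Ind_\mu(\Gg).
\]
\end{theorem}

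\begin{remark}[{\sc Densest-$k$-SubHypergraph}]
Let $\psi$ be {\sf AND} and let $\Gg$ be one edge on $r$ vertices of equal weight.
Then $\LP_\mu=\mu$, and $\Ind_\mu=\mu^r$ by the AM--GM inequality. So
Theorem~\ref{thm:lp} recovers, for vertex-weighted instances, the
$O(r^3\mu^{r-1}\log(1/\mu))$ hardness factor proved in \cite{GL22} for
$\mu<2^{-r}$. That paper also gives an
$\Omega(\mu^{r-1}\log(1/\mu))$-approximation for uniform weights, so one should
not expect to remove the logarithm from Theorem~\ref{thm:lp}.
\end{remark}

\subsection{Related Work}

{\bf LP Gaps and Hardness}. Khot and Saket~\cite{KS15} turned a $(c,s)$ LP gap for
an $r$-ary CSP with $Q$ labels and no global constraint into Unique Games hardness
of $\Omega(c/(r^3\log Q))$ against $4s$. Theorem~\ref{thm:lp} is the globally
constrained analogue. The idea of weakening the correlations in a test until
independent rounding suffices comes from their work.

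{\bf Reductions from Small-Set Expansion}. Randomly permuted tuples of about
$1/\delta$ vertices were introduced by Raghavendra and Steurer~\cite{RS10}.
Raghavendra, Steurer and Tulsiani~\cite{RST12} re-randomized most coordinates of a
tuple in order to control local biases. Ghoshal and Lee~\cite{GL22,GL23} built
$r$-query tests on this framework. Our test is a pared-down form of the one in
\cite{GL23}, and our completeness argument follows the same plan as theirs.

{\bf Entropy and Hypercontractivity}. Lemma~\ref{lem:ent} is the standard
superadditivity of relative entropy. We use it as a level-one inequality, as
Impagliazzo, Moore and Russell~\cite{IMR14} did for Chang's lemma. Induction on
coordinates is the usual route to hypercontractive inequalities. To our knowledge,
what is new here is the moment inequality (Lemma~\ref{lem:moment}), its use for
soundness, and the observation that an LP gap suffices for the theorem of
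\cite{GL23}.

\section{Overview and Techniques}

We start from a graph $G$ that may contain a non-expanding set $S$ of volume
$\delta$. A query consists of a vertex of $\Gg$ and a list of $R\approx1/(2r\delta)$
pairs, each made of a vertex of $G$ and a bit. The $r$ queries of a constraint
{\em share} $k\approx R/(r^2\ln(2r/\mu))$ coordinates. In a shared coordinate the
vertices are neighbors of a common vertex, and the bits are drawn from the LP
solution. All other coordinates are independent. Each list is then shuffled.

{\bf Completeness}. If $S$ exists, we label a query by the bit attached to its
vertex in $S$. With probability $\Omega(k\delta)$, all queries meet $S$ in the same
shared coordinate and nowhere else. Their labels are then a sample from the LP
solution.

{\bf Soundness}. The test of \cite{GL23} writes into each query which coordinates
were re-randomized. Its analysis decouples these marks and then rounds the
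remaining correlations with an SDP solution. Our queries carry no marks, and we
decouple everything at once. Given the shared data the queries are independent.
By H\"older's inequality, it is therefore enough to show that conditioning on the
shared data raises the $r$-th moment of the expected label by only a constant
factor. This compares the test with independent rounding, whose bias is $\mu$
because only global averages are involved.

To bound the moment, we reveal the shared coordinates one at a time. Shuffling
makes the labeling symmetric, so one coordinate has relative entropy only
$O(\ln(2r/\mu)/R)$. Small changes in the conditional mean then cost a factor of
$1+O(r^2\ln(2r/\mu)/R)$, which we can afford $k$ times. Large changes are confined
to a set of volume $O(\delta)$. If small sets expand, one step in $G$ averages
them away.

\section{Notation and Preliminaries}

Let $G=(V,E)$ be a regular undirected graph. We write $a\sim V$ for a uniform
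vertex and $b\sim G(a)$ for a uniform neighbor of $a$, so that $b$ is also uniform.
For $S\subseteq V$, put $\Vol(S)=|S|/|V|$ and
$\phi_G(S)=\Pr[b\notin S\mid a\in S]$. For a number or function $p$, put
$p^{[1]}=p$ and $p^{[0]}=1-p$. With this notation,
\begin{equation}\label{eqn:val}
\Val(q)=\Ex_{(i_1,\ldots,i_r)\sim\Eg}\ \sum_{\alpha\in\psi^{-1}(1)}\
\prod_{t=1}^r q_{i_t}^{[\alpha_t]}.
\end{equation}
A function is {\em symmetric} if it is invariant under permuting its coordinates.

\subsection{Small-Set Expansion Hypothesis}

\begin{conjecture}[SSEH \cite{RS10}]\label{conj:sseh}
For every $\epsilon>0$ there is a $\delta\in(0,2\epsilon]$ such that the following
cases are \NP-hard to tell apart for regular graphs $G$.
\begin{itemize}
\item {\bf YES Case}. Some set $S$ of volume $\delta$ has $\phi_G(S)\le\epsilon$.
\item {\bf NO Case}. Every set $S$ of volume $\delta$ has $\phi_G(S)\ge1-\epsilon$.
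\end{itemize}
\end{conjecture}

The version assumed in \cite{GL23} has a stronger promise in the NO case, so it
implies this one. We may assume that $\delta|V|$ is an integer and that $|V|$
exceeds any given constant, since other inputs are easy. In particular
$\delta|V|\ge2$. We use the NO case only through the following standard fact.%
\footnote{Taking $U=V$ in Fact~\ref{fact:sse} shows that NO instances exist only
if $\delta\le2\epsilon$. So that condition in Conjecture~\ref{conj:sseh} is no
restriction.}

\begin{fact}\label{fact:sse}
Let $G$ be a NO instance, let $K\ge1$, and let $\Vol(U)\le K\delta$. Then
\[
\Pr_{a\sim V,\ b\sim G(a)}[a,b\in U]\le2K^2\epsilon\delta.
\]
\end{fact}
\begin{proof}
Let $m=\delta|V|$, and enlarge $U$ if necessary so that $m\le|U|\le Km$. A random
$m$-element subset $S$ of $U$ contains any two given vertices of $U$ with
probability at least $m(m-1)/|U|^2\ge1/(2K^2)$. Every such $S$ satisfies
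$\Pr[a,b\in S]\le\epsilon\delta$. Averaging over $S$ gives the claim.
\end{proof}

\section{From Gap Instances to Independent Rounding}

The next lemma is our only use of Definition~\ref{defn:gap}.

\begin{lemma}\label{lem:round}
Under the hypotheses of Theorem~\ref{thm:main}, $\LP_\mu(\Gg)\ge c$ and
$\Ind_\mu(\Gg)\le2s$.
\end{lemma}
\begin{proof}
Since $\ell\ge r$, the Lasserre distributions on vertices and edges form an LP
solution of value $c$.

For the second bound, note that $\tilde w(i)\le|\Vg|^{-1/100}\le\gamma^2$ and
$\gamma\le\mu^{10r}\le\mu/(4r)$. Let $\Ex_iq_i=\mu$, let $\sigma$ be the
independent rounding of $q$, and let $W$ be its relative weight. Fix an edge $e$
and condition on $\sigma|_e$. The mean of $W$ is then within $r\gamma^2$ of $\mu$,
and its variance is at most $\sum_i\tilde w(i)^2q_i\le\gamma^2\mu$. Hence
\[
\Ex\big[(W-\mu)^2\ \big|\ \sigma|_e\big]\le\gamma^2\mu+r^2\gamma^4\le\gamma\mu^2/2.
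\]
By Markov's inequality, the event $\cE=\{|W-\mu|<\mu\sqrt\gamma\}$ has conditional
probability at least $1/2$. Robust soundness now gives
\[
s\ \ge\ \Ex_\sigma\big[\Val(\sigma)\,{\bf 1}_\cE\big]
\ =\ \Ex_{e}\Ex_\sigma\big[\psi(\sigma|_e)\,{\bf 1}_\cE\big]\ \ge\ \Val(q)/2.
\qedhere
\]
\end{proof}

\section{The Reduction}\label{sec:redn}

Fix $\Gg$ and a rational optimal solution $(\{\mu_i\},\{\theta_e\})$ of its basic
LP. Let $\lambda$ be the smallest positive number among all the $\mu_i$ and
$1-\mu_i$. We choose the parameters in the following order.
\begin{itemize}
\item $\nu=\mu/(2r)$ and $L=\ln(1/\nu)$. Note that $L>1$.
\item $K=200r^3L/\lambda$ and $\epsilon=\nu^{r+1}/(2K^2)$.
\item $\delta$ is given by Conjecture~\ref{conj:sseh} for this $\epsilon$.
\item $R=\lfloor1/(2r\delta)\rfloor$ and $k=\lfloor R/(7r^2L)\rfloor$.
\end{itemize}
Since $\delta\le2\epsilon\le1/K$, we have $R\ge7r^2L$. It follows that
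\begin{equation}\label{eqn:par}
r\epsilon\le\frac12,\qquad \frac1{4r}\le R\delta\le\frac1{2r},\qquad
\frac{R}{14r^2L}\le k\le\frac{R}{7r^2L}\le\frac R2.
\end{equation}

Let $G=(V,E)$ be an input to the problem of Conjecture~\ref{conj:sseh}. For
$i\in\Vg$, let $\Omega_i$ be the probability space of pairs $(b,x)$, where
$b\sim V$ and $x$ is an independent bit of mean $\mu_i$. Points of probability
zero are discarded. Figure~\ref{fig:test} defines the instance $\cH$.

\begin{figure}[ht!]
\begin{mdframed}
{\bf Vertices}. All pairs $(i,\omega)$ with $i\in\Vg$ and $\omega\in\Omega_i^R$.
The weight of a pair is its probability when $i\sim\Gg$ and $\omega\sim\Omega_i^R$.

\medskip
{\bf Constraints}. The weight of a constraint is the probability that the
following process outputs it. All draws are independent.
\begin{enumerate}
\item Draw $e=(i_1,\ldots,i_r)\sim\Eg$.
\item For each $j\le k$, draw $a_j\sim V$ and
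$X_j=(X_j(1),\ldots,X_j(r))\sim\theta_e$. For each $t\in[r]$, draw
$b_{t,j}\sim G(a_j)$ and set $\omega_t(j)=(b_{t,j},X_j(t))$.
\item For each $k<j\le R$ and $t\in[r]$, draw $\omega_t(j)\sim\Omega_{i_t}$.
\item Draw uniform permutations $\pi_1,\ldots,\pi_r$ of the $R$ coordinates, and
output the edge
\[
\big((i_1,\pi_1(\omega_1)),\ \ldots,\ (i_r,\pi_r(\omega_r))\big).
\]
\end{enumerate}
\end{mdframed}
\caption{The instance $\cH$}\label{fig:test}
\end{figure}

All parameters are independent of $G$, so $\cH$ can be written down in
deterministic polynomial time. It has $O(|V|^R)$ vertices, each of weight at most
$|V|^{-R}$, so its weights are bounded once $|V|$ is large.

\section{Completeness}\label{sec:comp}

Let $G$ be a YES instance, with $\Vol(S)=\delta$ and $\phi_G(S)\le\epsilon$. Define
$f(i,\omega)$ to be the bit in the first coordinate of $\omega$ whose vertex lies
in $S$. If there is no such coordinate, use the bit in coordinate $1$. The
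coordinate is chosen without looking at the bits, so $f$ has relative weight
exactly $\Ex_i\mu_i=\mu$.

For $j\le k$, let $\cE_j$ be the event that in each of $\omega_1,\ldots,\omega_r$,
coordinate $j$ is the only one whose vertex lies in $S$. By a union bound,
\[
\Pr[b_{1,j},\ldots,b_{r,j}\in S]\ge\delta(1-r\epsilon)\ge\delta/2.
\]
The vertices in the other coordinates are independent of these, and each is
uniform. So they all avoid $S$ with probability at least $1-rR\delta\ge1/2$. Thus
$\Pr[\cE_j]\ge\delta/4$.

The events $\cE_1,\ldots,\cE_k$ are disjoint. Each $\cE_j$ depends only on the
sampled vertices of $G$, and is therefore independent of $(e,X_j)$. On $\cE_j$ the
$r$ labels are exactly $X_j$, whatever the permutations are. Using
\eqref{eqn:par}, we conclude that
\begin{equation}\label{eqn:comp}
\Opt_\mu(\cH)\ \ge\ \frac{k\delta}{4}\cdot\LP_\mu(\Gg)
\ \ge\ \frac{\LP_\mu(\Gg)}{224\,r^3L}.
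\end{equation}

\section{Soundness}\label{sec:sound}

Let $G$ be a NO instance. For a point $y=(a,x)$ of $\Omega_i$, let $G(y)$ be the
distribution of $(b,x)$ with $b\sim G(a)$. For $g:\Omega_i^R\to\mathbb{R}$ and
$0\le j\le k$, define a function on $\Omega_i^j$ by
\[
T_jg\,(y_1,\ldots,y_j):=
\Ex_{\substack{z_1\sim G(y_1),\ldots,z_j\sim G(y_j)\\
z_{j+1},\ldots,z_R\sim\Omega_i}}\ g(z_1,\ldots,z_R).
\]
In particular $T_0g=\Ex g$. The analysis rests on the following lemma, which we
prove in Section~\ref{sec:moment}.

\begin{lemma}[Moment inequality]\label{lem:moment}
Let $G$ be a NO instance and let $i\in\Vg$. Every symmetric
$g:\Omega_i^R\to[\nu,1]$ satisfies
\[
\Ex_{y\sim\Omega_i^k}\big[(T_kg(y))^r\big]\le3\,(\Ex g)^r.
\]
\end{lemma}

\subsection{Decoupling the Queries}

Let $f$ be a labeling of $\cH$ of relative weight $\mu$. For $i\in\Vg$, define
\[
f_i(\omega)=\Ex_\pi f(i,\pi(\omega)),\qquad
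g_i=\Big(1-\frac1{2r}\Big)f_i+\frac{\mu}{2r},\qquad q_i=\Ex g_i .
\]
Then $\Ex_{i\sim\Gg}q_i=\mu$. For $\beta\in\{0,1\}$ we have
$g_i^{[\beta]}=(1-\frac1{2r})f_i^{[\beta]}+\frac1{2r}\mu^{[\beta]}$. Since
$\mu<1/2$, the function $g_i^{[\beta]}$ takes values in $[\nu,1]$. It is symmetric,
and it is at least $(1-\frac1{2r})f_i^{[\beta]}$.

Fix $e=(i_1,\ldots,i_r)$ and $\alpha\in\{0,1\}^r$. Put
$y_t=((a_j,X_j(t)))_{j\le k}$, which is distributed as $\Omega_{i_t}^k$. Given
$y_1,\ldots,y_r$, the lists $\omega_1,\ldots,\omega_r$ are independent, and
$\omega_t$ has the distribution that defines $T_k$ at $y_t$. Therefore
\begin{align*}
\Pr\big[\text{the labels equal }\alpha\ \big|\ e\big]
&=\Ex\prod_{t=1}^rf_{i_t}^{[\alpha_t]}(\omega_t)
\ \le\ 2\,\Ex\prod_{t=1}^rg_{i_t}^{[\alpha_t]}(\omega_t)
&&\text{(as $(1-\tfrac1{2r})^r\ge\tfrac12$)}\\
&=2\,\Ex\prod_{t=1}^rT_kg_{i_t}^{[\alpha_t]}(y_t)
&&\text{(independence)}\\
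&\le2\prod_{t=1}^r\Big(\Ex\big[(T_kg_{i_t}^{[\alpha_t]})^r\big]\Big)^{1/r}
&&\text{(H\"older)}\\
&\le6\prod_{t=1}^rq_{i_t}^{[\alpha_t]}.
&&\text{(Lemma~\ref{lem:moment})}
\end{align*}
Sum over $\alpha\in\psi^{-1}(1)$ and average over $e$. By \eqref{eqn:val}, the
value of $f$ is at most $6\,\Val(q)$, and so
\begin{equation}\label{eqn:sound}
\Opt_\mu(\cH)\le6\,\Ind_\mu(\Gg).
\end{equation}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:lp}}

The reduction of Section~\ref{sec:redn} maps YES instances to instances satisfying
\eqref{eqn:comp}, and NO instances to instances satisfying \eqref{eqn:sound}. Since
$L=\ln(2r/\mu)$, this proves Theorem~\ref{thm:lp}. Substituting the bounds of
Lemma~\ref{lem:round} gives Theorem~\ref{thm:main}. \qed

\section{Proof of Lemma \ref{lem:moment}}\label{sec:moment}

Write $\Omega=\Omega_i$. For $u:\Omega\to\mathbb{R}$, let
$Gu(y)=\Ex_{z\sim G(y)}u(z)$. We measure entropy with the function
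\[
\Lambda(t)=t\ln t-t+1\qquad(t>0).
\]
It satisfies $\Lambda(1)=\Lambda'(1)=0$ and $\Lambda''(t)=1/t$. So it is convex,
nonnegative, and increasing on $[1,\infty)$.

\subsection{Step 1: One Coordinate Has Little Entropy}

\begin{lemma}\label{lem:ent}
Let $h:\Omega^m\to[\nu,1]$ be symmetric with mean $p$, and let
$u(z)=\Ex[h\mid z_1=z]/p$. Then $\Ex\Lambda(u)\le L/m$.
\end{lemma}
\begin{proof}
Let $P$ be the distribution with density $h/p$ relative to $\Omega^m$. This
density is at most $1/\nu$. By symmetry, every marginal of $P$ has density $u$.
Using $\Ex u=1$ and Jensen's inequality,
\[
m\Ex\Lambda(u)=m\Ex[u\ln u]=\Ex_{z\sim P}\ln\prod_{j=1}^mu(z_j)
\le\ln\Ex_{z\sim P}\prod_{j=1}^mu(z_j)\le\ln\frac{(\Ex u)^m}{\nu}=L.\qedhere
\]
\end{proof}

\subsection{Step 2: Revealing One Coordinate}

\begin{lemma}\label{lem:step}
Let $G$ be a NO instance. Suppose $u:\Omega\to(0,1/\nu]$ has $\Ex u=1$ and
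$\Ex\Lambda(u)\le2L/R$. Then $\Ex[(Gu)^r]\le1+7r^2L/R$.
\end{lemma}
\begin{proof}
Let $v=Gu$. Then $0<v\le1/\nu$. A step of $G$ preserves the measure on $\Omega$, so
$\Ex v=1$, and Jensen's inequality gives $\Ex\Lambda(v)\le2L/R$.

{\bf Small values}. For $0<t\le1+1/r$ we have
\begin{equation}\label{eqn:taylor}
t^r\le1+r(t-1)+3r^2\Lambda(t).
\end{equation}
Indeed, the two sides have the same value and derivative at $t=1$. Their second
derivatives satisfy $r(r-1)t^{r-2}\le3r^2/t$, because $t^{r-1}<3$ in this range.
For $t>1+1/r$, the right side of \eqref{eqn:taylor} is still nonnegative. Taking
expectations at $t=v$, we get
\begin{equation}\label{eqn:split}
\Ex[v^r]\le1+\frac{6r^2L}{R}+\nu^{-r}\Pr\big[v>1+1/r\big].
\end{equation}

{\bf Large values}. Fix a bit $x$ that occurs in $\Omega$, and so has probability
at least $\lambda$. Define
\[
A=\Big\{a\in V:v(a,x)>1+\frac1r\Big\},\qquad
B=\Big\{b\in V:u(b,x)>1+\frac1{2r}\Big\}.
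\]
Since $\Lambda''\ge2/3$ on $[1,3/2]$, we have $\Lambda(t)\ge1/(12r^2)$ for all
$t\ge1+1/(2r)$. Markov's inequality, applied to $\Lambda(v)$ and to $\Lambda(u)$,
shows that $A$ and $B$ each have volume at most $24r^2L/(\lambda R)$. As
$1/R\le4r\delta$, this gives $\Vol(A\cup B)\le K\delta$.

Every $a\in A$ satisfies
\[
1+\frac1r<v(a,x)\le1+\frac1{2r}+\frac1\nu\Pr_{b\sim G(a)}[b\in B],
\]
so at least a $\nu/(2r)$ fraction of its edges go to $B$. By Fact~\ref{fact:sse}
with $U=A\cup B$,
\[
\frac{\nu}{2r}\,\Vol(A)\le\Pr[a\in A,\ b\in B]\le2K^2\epsilon\delta=\nu^{r+1}\delta.
\]
Hence $\Vol(A)\le2r\delta\,\nu^r\le\nu^r/R$. This holds for each $x$, so the last
term of \eqref{eqn:split} is at most $1/R\le r^2L/R$.
\end{proof}

\subsection{Finishing the Proof}

Fix $0\le j<k$ and $y\in\Omega^j$, and define
\[
h(z_{j+1},\ldots,z_R)=\Ex_{z_1\sim G(y_1),\ldots,z_j\sim G(y_j)}g(z_1,\ldots,z_R).
\]
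This is a symmetric function of $R-j\ge R/2$ coordinates, with values in $[\nu,1]$
and mean $p=T_jg(y)$. Let $u$ be obtained from $h$ as in Lemma~\ref{lem:ent}. Then
$0<u\le1/\nu$, $\Ex u=1$ and $\Ex\Lambda(u)\le2L/R$. By the definition of
$T_{j+1}$, we have $T_{j+1}g(y,y')=p\cdot Gu(y')$ for all $y'\in\Omega$. So
Lemma~\ref{lem:step} gives
\[
\Ex_{y'\sim\Omega}\big[(T_{j+1}g(y,y'))^r\big]
\le\Big(1+\frac{7r^2L}{R}\Big)(T_jg(y))^r.
\]
Average over $y$ and apply this for $j=0,\ldots,k-1$. Since $k\le R/(7r^2L)$,
\[
\Ex\big[(T_kg)^r\big]\le\Big(1+\frac{7r^2L}{R}\Big)^k(\Ex g)^r\le3\,(\Ex g)^r.
\]
This proves Lemma~\ref{lem:moment}. \qed

\end{document}
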